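\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newcommand{\Mol}[1]{\mathit{Mol}/#1}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\bd}[2]{\partial_{#1}^{#2}}
\newcommand{\cp}[1]{\mathbin{\#_{#1}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spi}{\mathsf{sp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
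\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Higher exchange laws and the homotopy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the higher exchange laws of stricter $n$-categories cannot be imposed on $(\infty,n)$-categories as a property.
For every $n\geq4$, we determine the localisation of $(\infty,n)$-categories at the spines of molecules, which Chanavat conjectured to be the diagrammatic model.
Its $\infty$-groupoids are exactly the homotopy $4$-types, so the conjecture fails.
Changing the localisation does not help: in analogy with a theorem of Magnus, every free strict $n$-category is an iterated homotopy limit of stricter categories.
Hence a localisation that contains the stricter categories satisfies no equation beyond the strict axioms.
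Finally, the folk homotopy theory of stricter $n$-categories embeds in that of strict $n$-categories if and only if $n\le4$.
\end{abstract}

\tableofcontents

\section{Introduction}

A pasting diagram ought to have a single composite.
For Hadzihasanovic's \emph{molecules} \cite{Had24}, the axioms of strict $n$-categories ensure this up to dimension $3$.
In dimension $4$, there is a molecule with two composites that associativity and exchange do not identify.
Chanavat \cite{Cha25} adds the missing equations, the \emph{higher exchange laws}, and calls \emph{stricter} the strict $n$-categories that satisfy them.
They form a reflective subcategory, and they are meant to be the strict objects of the diagrammatic model of $(\infty,n)$-categories \cite{CH24b}.

The question behind that work is what becomes of the laws up to homotopy.
For a strict $n$-category they are a property.
If they were also a property of $(\infty,n)$-categories, one could look for the diagrammatic model inside the standard one, $\Cat_n$, as a reflective subcategory.
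We show that both ways of formulating such a property fail.
Asking for unique composites destroys the homotopy hypothesis, and asking only for the equations is not stable under limits.

\subsection*{Localising at the spines}

A molecule $U$ generates a strict $\omega$-category $\Mol U$.
The homotopy colimit of the categories generated by its atoms maps to it by a functor $\spi_U\colon\Sp U\to\Mol U$, the \emph{fundamental spine} of $U$.
In \cite{Cha26}, Chanavat proves that $\spi_U$ is an equivalence when $\dim U\le3$.
She conjectures that diagrammatic $(\infty,n)$-categories are the localisation of $\Cat_n$ at the spines of molecules of dimension at most $n$.
Our first result (Theorem \ref{thm:local} and Corollary \ref{cor:conjecture}) computes this localisation whenever it is not trivial.

\begin{thm*}
Suppose that $4\le n\le\omega$.
An $(\infty,n)$-category $C$ is local for the spines of molecules of dimension $\le n$ if and only if
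\begin{enumerate}
\item for all $k\geq4$, its spaces of $k$-cells with a given boundary are discrete, and
\item for each such molecule $U$, every functor $\Sp U\to C$ extends to $\Mol U$.
\end{enumerate}
The local $\infty$-groupoids are exactly the homotopy $4$-types, and all mapping spaces of the localisation are $4$-truncated.
In particular, it is not equivalent to the diagrammatic model.
\end{thm*}

The reason is that the spine adds a path between two composites.
On a degenerate diagram these composites are already equal, so the new path is a loop, and locality contracts every loop at a $4$-cell.

\subsection*{Homotopy limits of stricter categories}

One may hope to repair the conjecture by localising at other functors.
Our second result (Theorem \ref{thm:magnus} and Corollary \ref{cor:laws}) shows that no choice enforces the laws while keeping the stricter categories.
It applies to all equations at once.
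Call \emph{stricter $(n+1,n)$-category} a stricter $(n+1)$-category whose $(n+1)$-cells are invertible.

\begin{thm*}
Let $n$ be finite, and let $\mathcal C$ be a full subcategory of $\Cat_n$ that is closed under limits and contains the stricter $(n+1,n)$-categories.
Then $\mathcal C$ contains every $n$-polygraph.
Consequently, an equation between pasting composites that holds throughout $\mathcal C$ follows from the axioms of strict $n$-categories.
\end{thm*}

For the basic $4$-dimensional law, it is enough that $\mathcal C$ contain the space $K(\Z,5)$ and one finite stricter $4$-category (Corollary \ref{cor:fibre}).
The theorem also holds for the folk model structures.
It implies that the inclusion of stricter into strict $n$-categories is homotopically fully faithful exactly when $n\le4$ (Theorem \ref{thm:folk}).

We do not construct or study a direct comparison between the diagrammatic and standard models.
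The case $n\le3$ of the conjecture, and the two conjectures of \cite{Cha25} on the diagrammatic nerve, are not addressed here.

\subsection*{Background on molecules and $(\infty,n)$-categories}

A strict $n$-category is a single set of cells, with boundaries $\bd k\pm$ and compositions $*_k$ written in diagrammatic order.
A \emph{$k$-cell} is a cell of dimension $\le k$, and the $k$-cells form the skeleton $\sigma_kC$.
A composite $a*_kb$ is \emph{proper} if $\dim a,\dim b>k$; otherwise it is equal to one of its factors.
We write $O^k$ for the $k$-globe.
A strict $n$-category is \emph{gaunt} if its only weakly invertible cells are identities.
We identify a polygraph with the category that it freely generates.

Let $P$ be a regular directed complex, and put $P_x\coloneqq\cl\{x\}$.
The cells of $\Mol P$ are the local embeddings $w\colon W\to P$ of molecules, composed by pasting $\cp k$.
We use the following facts from \cite{Had24}.
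Each cell $w$ is an iterated composite of atoms, and each atom of $W$ gives an iterated factor of $w$.
Atoms are round, and the poset of a molecule is contractible.
A $k$-dimensional element of a molecule $W$ lies in $\bd k+W$ if and only if it is not an input face of any element of $W$, and dually.
Finally, $\sigma_k\Mol P=\Mol{P_{\le k}}$, and $\Mol{(\mathsf SW)}$ is the suspension of $\Mol W$.

Let $F(P)\coloneqq\colim_{x\in P}\Mol{P_x}$, computed in strict $\omega$-categories.
The functor $s_P\colon F(P)\to\Mol P$ is an epimorphism.
A functor out of $F(P)$ is a \emph{matching family}, and an extension along $s_P$ is its \emph{amalgamation}.
A strict $\omega$-category is \emph{stricter} if all matching families in it have amalgamations.
By \cite[Section 2]{Cha25}, it suffices to test molecules, and for an $n$-category, molecules of dimension $\le n$.
Moreover, every strict $3$-category is stricter, and $\Mol P$ is the stricter reflection of $F(P)$, freely generated as a stricter $\omega$-category by the elements of $P$.

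In the folk model structure \cite{LMW10}, all objects are fibrant and polygraphs are cofibrant.
The acyclic fibrations are the functors with the right lifting property against all $\partial O^k\to O^k$.
The fibrations are the functors along which weakly invertible cells lift to weakly invertible cells with prescribed source \cite{FHM25}.
This model structure transfers to stricter $n$-categories \cite[Section 4]{Cha25}.

We write $\Cat_n^{\mathsf f}$ for the $\infty$-category of flagged $(\infty,n)$-categories, that is, Segal presheaves of spaces on $\Theta_n$, and $\Cat_n$ for the complete ones \cite{Rez10,AF18}.
Strict $n$-categories are the discrete objects of $\Cat_n^{\mathsf f}$, and the gaunt ones are complete.
We regard a strict category $C$ of finite dimension as an $(\infty,n)$-category through its completion $\widehat C$, provided that its cells above dimension $n$ are invertible.
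The functor $C\to\widehat C$ is essentially surjective and induces the completion on hom-categories \cite{GH15}; in particular, completion inverts folk weak equivalences.

Given $\partial\colon\partial O^k\to C$, let $C_k(\partial)$ be the space of $k$-cells with boundary $\partial$.
The suspension $\Sigma$ preserves connected colimits, and for a space $T$, extensions of $\partial$ to $\Sigma^kT$ are maps $T\to C_k(\partial)$.
The skeleton $\sigma_k\colon\Cat_n^{\mathsf f}\to\Cat_k^{\mathsf f}$ preserves colimits: it has a right adjoint, obtained from the codiscrete functor by iterated enrichment.

The \emph{spine} of a finite regular directed complex $P$ is
\[
\spi_P\colon\Sp P\coloneqq\colim_{x\in P}\Mol{P_x}\longrightarrow\Mol P,
\]
where the colimit is now taken in $\Cat_n^{\mathsf f}$.
The functor $\Sp$ sends unions of closed subsets to pushouts.
We shall use the \emph{pasting theorem} of \cite{Cha26}: if $\dim P\le3$, then $\spi_P$ is an equivalence, and the pushouts that attach the generators of $\Mol P$ are pushouts in $\Cat_n^{\mathsf f}$.

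\subsection*{Structure of the article}

Section \ref{sec:graft} introduces our main tool, which replaces certain cells of a strict $n$-category by groupoids.
In Section \ref{sec:limits}, we iterate it to build any polygraph from stricter categories.
In Section \ref{sec:spines}, we apply it to one explicit molecule, compute the localisation at the spines, and compare the folk model structures.

\subsection*{Related work}

The closest results are the pasting theorems of Campion \cite{Cam23} and Chanavat \cite{Cha26}, which give conditions under which a spine is already an equivalence.
We study what happens when it is not.
Our sets of decompositions are a set-level shadow of their posets of subdivisions.
The molecule of Section \ref{sec:spines} is a version of the one in \cite[Example 8.2.20]{Had24} and \cite{HK23}, which builds on an example of Power \cite{Pow91}.
Grafting is modelled on the linear extensions of categories of Baues and Wirsching \cite{BW85}, and our weights on Steiner's tables \cite{Ste04}.
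The tower in Section \ref{sec:limits} imitates Magnus's theorem that free groups are residually nilpotent \cite{Mag35}, and the nilpotent towers of Bousfield and Kan \cite{BK72}.

\section{Grafting}\label{sec:graft}

In this section and the next, $n$ is finite.

\subsection{Weighted $n$-categories}

\begin{dfn}[Weighting and rank]
A \emph{weighting} of a strict $n$-category $C$ is a family of functions $|{-}|_k\colon\sigma_kC\to\N$, for $1\le k\le n$, such that
\[
|a*_jb|_k=|a|_k+|b|_k\quad(j<k),\qquad |a|_k=0\iff\dim a<k.
\]
The \emph{rank} of a cell $a$ is the ordinal
\[
\mu(a)\coloneqq\omega^n\cdot|\bd n-a|_n+\dots+\omega\cdot|\bd1-a|_1.
\]
\end{dfn}

\begin{rmk}
A polygraph is weighted by counting occurrences of $k$-dimensional generators.
The category $\Mol P$ is weighted by counting the $k$-dimensional elements in the domain of a cell.
\end{rmk}

\begin{lem}\label{lem:rank}
In a weighted $n$-category:
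\begin{enumerate}
\item if $\dim a<\dim b$, then $\mu(a)<\mu(b)$;
\item the factors of a composite have rank at most that of the composite, and strictly smaller rank if it is proper;
\item $\dim(a*_kb)=\max\{\dim a,\dim b\}$;
\item every weakly invertible cell is an identity.
\end{enumerate}
\end{lem}
\begin{proof}
The leading exponent of $\mu(a)$ is $\dim a$, and objects have rank $0$, which gives (1).
Suppose that $a*_kb$ is proper.
For $j>k$, its coefficient of $\omega^j$ is the sum of those of $a$ and $b$.
This agrees with the coefficient of $a$ for $j>\dim b$ and exceeds it for $j=\dim b$, so $\mu(a)<\mu(a*_kb)$, and likewise for $b$.
In an improper composite, one factor is the composite and the other is one of its boundaries.
This proves (2), and (3) follows.
For (4), a weakly invertible non-identity cell of the largest possible dimension would be strictly invertible, contradicting (3).
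\end{proof}

\begin{dfn}[Coskeleton]
For a strict $r$-category $E$, let $\cosk E$ be the $(r+1)$-category with $r$-skeleton $E$ and exactly one $(r+1)$-cell between any two parallel $r$-cells.
Its cells are thus the parallel pairs $(e^-,e^+)$ of $r$-cells, and functors $C\to\cosk E$ correspond to functors $\sigma_rC\to E$.
For a commutative monoid $M$, let $\B^kM$ be the $k$-category with a single $(k-1)$-cell and with $M$ as its set of $k$-cells.
\end{dfn}

\begin{lem}\label{lem:closure}
Products and subcategories of stricter $\omega$-categories are stricter.
So is $\B^kM$, and so is $\cosk E$ when $E$ is stricter.
\end{lem}
\begin{proof}
Products are clear.
An amalgamation takes values in any subcategory that contains the matching family, because atoms generate.
In $\B^kM$, for a molecule of dimension $\le k$, the amalgamation sends $w\colon W\to U$ to the sum of the labels of the $k$-dimensional elements of $W$.
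A $P$-matching family in $\cosk E$ restricts to a $P_{\le r}$-matching family in $E$, whose amalgamation corresponds to the required functor $\Mol P\to\cosk E$.
\end{proof}

\begin{dfn}[The category of weights]
A cell of $\prod_{k=1}^n\cosk(\B^k\N)$ is a table $(q_k^-,q_k^+)_{k=1}^n$ of natural numbers.
Let $\W$ consist of the tables such that $q_k^-=q_k^+$ whenever $k=n$, or $q^-_{k+1}=0$, or $q^+_{k+1}=0$.
\end{dfn}

\begin{lem}\label{lem:W}
$\W$ is a weighted stricter $n$-category, and every weighted $n$-category has a weight-preserving functor to $\W$.
\end{lem}
\begin{proof}
The boundary $\bd j\alpha$ erases the rows above $j$ and replaces row $j$ by $(q_j^\alpha,q_j^\alpha)$.
The composite $a*_jb$ adds the rows above $j$, has row $j$ equal to $(a_j^-,b_j^+)$, and keeps the common lower rows.
Both operations preserve the defining condition, since a sum of natural numbers vanishes only if its terms do.
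So $\W$ is a subcategory, stricter by Lemma \ref{lem:closure}.
The dimension of a table in $\W$ is the index of its last non-zero row, so $|q|_k\coloneqq q_k^-$ is a weighting.
The functor is $a\mapsto(|\bd k-a|_k,|\bd k+a|_k)_k$.
It lands in $\W$ because $|\bd{k+1}\alpha a|_{k+1}=0$ forces $\bd k-a=\bd k+a$.
\end{proof}

\subsection{Grafting groupoids on cells}

Fix a weighted $n$-category $Q$ and an ordinal $\xi$ such that the set $J$ of cells of rank $\xi$ is non-empty.
These cells have a common dimension $m$.

\begin{dfn}[Graft]
For $u\in J$, let $D_u$ be the set of triples $(a,k,b)$ such that $u=a*_kb$ is a proper composite, modulo the equivalence relation generated as follows.
Given an instance of associativity or exchange with value $u$, we identify the outermost composites of its two sides, provided that both are proper.

A \emph{graft} $G$ is a family of groupoids $(G_u)_{u\in J}$ with functions $\gamma$ from $D_u$ to the objects of $G_u$.
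A morphism of grafts is a family of functors commuting with $\gamma$.
We regard sets as discrete groupoids, and we let $G_q$ be the terminal groupoid for every $m$-cell $q\notin J$.
\end{dfn}

Let $k<m$, and let $a,b$ be $k$-composable $m$-cells.
Define a functor
\[
c\colon G_a\times G_b\to G_{a*_kb}
\]
as follows.
If the composite is improper, $c$ is the projection to the factor equal to it.
If the composite is proper and lies in $J$, then $c$ is constant at $\gamma(a,k,b)$.
Otherwise the target is terminal.

These functors satisfy associativity and exchange.
Indeed, only instances with value in $J$ need checking.
If both outermost composites are proper, both sides are constant, at the same object by the definition of $D_u$.
If one of them is improper, deleting the unit factors turns the two sides into the same expression.

\begin{dfn}[Grafted category]
We first define an $(m+1)$-category $E$ over $\sigma_{m+1}Q$.
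It has cells of two kinds:
\begin{itemize}
\item pairs $(q,g)$, where $\dim q\le m$ and $g\colon t^-\to t^+$ is a morphism of $G_q$;
\item triples $(q,t^-,t^+)$, where $\dim q=m+1$ and $t^\alpha$ is an object of $G_{\bd m\alpha q}$.
\end{itemize}
In both cases the boundary $\bd m\alpha$ is $(\bd m\alpha q,\id_{t^\alpha})$, and the lower boundaries are those of $q$.
For two cells of the first kind, $*_m$ composes the morphisms, and $*_k$ for $k<m$ applies $c$ to them.
If one cell is of the second kind, so is the composite; then $*_m$ keeps the two outer objects, and $*_k$ applies $c$ to the objects $t^\pm$.
The axioms follow from the functoriality, associativity and exchange of $c$.

The \emph{grafted category} $Q[G]\subseteq Q\times\cosk E$ consists of the triples $(q,e^-,e^+)$ such that $e^\alpha$ lies over $\bd{m+1}\alpha q$, and such that
\begin{equation}\label{eq:constraint}
e^-=e^+\quad\text{if }\dim\bd{m+2}\alpha q\le m+1\text{ for some }\alpha.
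\end{equation}
\end{dfn}

Condition \eqref{eq:constraint} is clearly preserved by boundaries.
It is preserved by $*_k$ for $k\le m+1$ by Lemma \ref{lem:rank}(3).
It is preserved by $*_k$ for $k\geq m+2$ because each $(m+2)$-boundary of the composite is one of a factor.
Thus $Q[G]$ is a strict $(n+1)$-category with $\sigma_{m+1}Q[G]=E$, and its $(n+1)$-cells are invertible.
For the terminal graft it is $Q$, so every $Q[G]$ projects to $Q$.

\begin{lem}\label{lem:graft}
The functor $G\mapsto Q[G]$ has the following properties.
\begin{enumerate}
\item It preserves pullbacks and equalisers.
\item If all $G_u$ are discrete, then $Q[G]\to Q$ preserves dimensions, so $Q[G]$ is a weighted $n$-category. This functor is bijective on cells of rank $<\xi$, and its fibre over $u\in J$ is $G_u$.
\item If all $G_u\to G'_u$ are isofibrations, then $Q[G]\to Q[G']$ is a fibration.
\item If all $G_u$ are non-empty and codiscrete, then $Q[G]\to Q$ is an acyclic fibration.
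\end{enumerate}
\end{lem}
\begin{proof}
The set of cells over a given cell of $Q$ is a finite limit of sets of objects and morphisms of the $G_u$, naturally in $G$.
This gives (1).
A cell of $Q[G]$ has the same dimension as its image, unless it is a pair $(u,g)$ with $g$ not an identity.
This gives (2).
Since $Q$ is gaunt, it also shows that these pairs are the only weakly invertible cells other than identities, whence (3).

For (4), consider a $k$-cell $q$ of $Q$ with a lift of its boundary.
If $k\le m+1$, a lift of $q$ with that boundary exists by the definition of $E$.
If $k\geq m+2$, the lifted boundary gives parallel cells $e^\pm$ of $E$ over $\bd{m+1}\pm q$.
Parallel $(m+1)$-cells of $E$ with the same image are equal, so \eqref{eq:constraint} holds and $(q,e^-,e^+)$ is the required lift.
\end{proof}

For an abelian group $A$, let $\B A$ be the groupoid with one object and automorphism group $A$.
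Let $\E A$ be the codiscrete groupoid on the set $A$.
The functor $\E A\to\B A$ that sends $a\to a'$ to $a'-a$ is an isofibration with fibre $A$.
We write $Q[\B A]$ for the result of grafting $\B A$ on every cell of $J$, with the only possible $\gamma$.

\begin{lem}\label{lem:stricter}
For every $\xi$ and $A$, the category $\W[\B A]$ is a stricter $(n+1,n)$-category, and $Q[\B A]\cong Q\times_\W\W[\B A]$.
\end{lem}
\begin{proof}
The isomorphism holds because $Q\to\W$ preserves dimensions and ranks.
By Lemma \ref{lem:closure}, it remains to show that $E=\sigma_{m+1}\W[\B A]$ is stricter.
A cell of $E$ is an $(m+1)$-cell of $\W$, with a label in $A$ if it lies in $J$.

Consider a matching family in $E$ on a molecule $U$ of dimension $\le m+1$.
Its projection to $\W$ has an amalgamation $f$.
For $z\in U$, let $g_z$ be the label of the cell assigned to $z$, or $0$ if that cell has no label.
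For $w\colon W\to U$, put
\[
\ell(w)\coloneqq\sum_{z\in W,\ \dim z=m+1}g_{w(z)},
\]
and send $w$ to $f(w)$, with label $\ell(w)$ if $f(w)\in J$.
This respects boundaries and agrees with the family on atoms.
The function $\ell$ is additive under $\cp k$ for $k\le m$.
It vanishes when $\mu(f(w))<\xi$, since all atoms of $w$ then go to cells of rank $<\xi$.

Now suppose that $f(w\cp kw')\in J$ with $k\le m$.
If $f(w)*_kf(w')$ is proper, both factors have rank $<\xi$, and the composite in $E$ has label $0$.
If it is improper and $k<m$, one factor has rank $<\xi$, and the composite has the label of the other.
If $k=m$, the labels add.
In each case the label is $\ell(w)+\ell(w')$, so we have defined a functor, which is the amalgamation.
\end{proof}

\section{Homotopy limits of stricter $n$-categories}\label{sec:limits}

\subsection{Saturated classes}

\begin{dfn}[Saturated class]
A class $\K$ of strict $(n+1)$-categories is \emph{saturated} if it is closed under
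\begin{enumerate}
\item weak equivalences, in both directions;
\item pullbacks in which one leg is a fibration;
\item equalisers, and limits of continuous ordinal-indexed towers, of gaunt categories.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:saturated}
The following classes of strict $(n+1)$-categories are saturated:
\begin{enumerate}
\item those that lie in a given class of strict $N$-categories, for $n+1\le N\le\omega$, which is closed under weak equivalences and homotopy limits in the folk model structure;
\item those whose completion lies in a given full subcategory of $\Cat_n$ closed under limits.
\end{enumerate}
\end{lem}
\begin{proof}
All objects are fibrant, and every functor to a gaunt category is a fibration.
So all the limits in the definition are homotopy limits, which proves (1).

For (2), gaunt categories are already complete, and their strict limits are limits of presheaves.
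It remains to show that, if $p\colon C\to D$ is a fibration of strict $N$-categories with $N$ finite and $p'\colon C'\to D$ is any functor, then
\[
\widehat{C\times_DC'}\to\widehat C\times_{\widehat D}\widehat{C'}
\]
is an equivalence.
This is trivial for $N=0$.
For $N>0$, the functor is fully faithful by induction, as $p$ is a fibration on hom-categories.
An object of the target is represented by objects $a$ of $C$ and $a'$ of $C'$, with a weakly invertible $1$-cell $p(a)\to p'(a')$.
Lifting this cell along $p$ shows that the functor is essentially surjective.
\end{proof}

\subsection{A Magnus theorem for polygraphs}

\begin{lem}\label{lem:step}
Let $\K$ be a saturated class containing $\W$ and all the categories $\W[\B A]$.
If $Q\in\K$ is a weighted $n$-category and $S$ is a discrete graft on $Q$, then $Q[S]\in\K$.
\end{lem}
\begin{proof}
Suppose first that every $S_u$ is the same abelian group $A$, with arbitrary functions $\gamma\colon D_u\to A$.
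The same functions make $\E A$ a graft.
By Lemmas \ref{lem:graft}(1) and \ref{lem:stricter}, there are pullback squares
\[
\begin{tikzcd}
Q[\B A]\ar[r]\ar[d] & \W[\B A]\ar[d]\\
Q\ar[r] & \W
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
Q[A]\ar[r]\ar[d] & Q[\E A]\ar[d]\\
Q\ar[r] & Q[\B A].
\end{tikzcd}
\]
Their right-hand legs are fibrations by Lemma \ref{lem:graft}(3).
The first square shows that $Q[\B A]\in\K$, and Lemma \ref{lem:graft}(4) shows that $Q[\E A]\in\K$.
The second square then gives $Q[A]\in\K$.

In general, choose an abelian group $A$ and injections $S_u\subseteq A$.
For each $u$, consider the two functions $A\to A\times\Z$ that send $a$ to $(a,0)$ and to $(a,\chi_u(a))$, where $\chi_u$ is the characteristic function of $A\setminus S_u$.
They agree exactly on $S_u$, which contains the image of $\gamma$.
They are therefore morphisms of grafts with equaliser $S$.
Hence $Q[S]$ is the equaliser of two functors $Q[A]\rightrightarrows Q[A\times\Z]$ between gaunt members of $\K$.
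\end{proof}

\begin{thm}\label{thm:magnus}
A saturated class $\K$ that contains the stricter $(n+1,n)$-categories contains every weighted $n$-category, and in particular every $n$-polygraph.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:W} and \ref{lem:stricter}, the class $\K$ satisfies the hypothesis of Lemma \ref{lem:step}.
Let $C$ be a weighted $n$-category.
We construct a continuous tower $(C^\xi)_{\xi\le\omega^{n+1}}$ of weighted $n$-categories in $\K$, together with compatible functors $f_\xi\colon C\to C^\xi$.
All functors will preserve weights, and $f_\xi$ will be bijective on cells of rank $<\xi$.
As all ranks are below $\omega^{n+1}$, the last $f_\xi$ is then an isomorphism.

Take $C^0\coloneqq\W$.
At a limit ordinal $\xi$, take the limit of the earlier stages.
It is weighted and lies in $\K$.
On cells of any given rank $<\xi$ the tower is eventually constant, so $f_\xi$ has the required property.

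For the successor step, write $Q\coloneqq C^\xi$ and $f\coloneqq f_\xi$.
If $Q$ has no cell of rank $\xi$, put $C^{\xi+1}\coloneqq Q$.
Otherwise, let $m$ be the dimension of these cells, and put $S_u\coloneqq f^{-1}(u)$ for each of them.
In a proper composite $u=a*_kb$, the factors and their boundaries have rank $<\xi$.
They therefore have unique preimages in $C$, which are composable, and we set
\[
\gamma(a,k,b)\coloneqq f^{-1}(a)*_kf^{-1}(b)\in S_u.
\]
In an instance of associativity or exchange whose outermost composites are proper, all inner composites have rank $<\xi$, so $f^{-1}$ preserves them.
Since the axiom holds in $C$, the function $\gamma$ is well defined on $D_u$.
Let $C^{\xi+1}\coloneqq Q[S]$, which lies in $\K$ by Lemma \ref{lem:step}.

To lift $f$, send an $m$-cell $a$ of $C$ to $f(a)$, labelled by $a$ itself if its rank is $\xi$.
This preserves composites by the definition of $\gamma$.
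A cell of higher dimension has a unique lift over its image with the $m$-boundaries thus prescribed; condition \eqref{eq:constraint} holds because $f$ preserves dimensions.
By uniqueness, these lifts also preserve boundaries and composites.
The resulting functor $f_{\xi+1}$ is bijective on cells of rank $\le\xi$ by Lemma \ref{lem:graft}(2).
\end{proof}

\begin{dfn}[Law]
A \emph{law} is an $n$-polygraph $Z$ with two parallel $k$-cells $u,v$.
It \emph{holds} in an $(\infty,n)$-category $C$ if every functor $Z\to C$ sends $u$ and $v$ to the same component of the space $C_k(\partial)$ given by their common boundary.
\end{dfn}

\begin{cor}\label{cor:laws}
Let $\mathcal C$ be a full subcategory of $\Cat_n$ that is closed under limits, for instance a reflective one, and that contains the stricter $(n+1,n)$-categories.
Then $\mathcal C$ contains all $n$-polygraphs.
If a law $(Z,u,v)$ holds in every object of $\mathcal C$, then $u=v$.
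\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:magnus} and Lemma \ref{lem:saturated}(2).
For the second, apply the law to the identity functor of the gaunt category $Z$.
\end{proof}

\section{The localisation at the spines}\label{sec:spines}

From now on, $4\le n\le\omega$, unless stated otherwise.

\subsection{A molecule with two composites}

\begin{lem}\label{lem:maximal}
For every molecule $U$, the cell $\id_U$ of $\Mol U$ is not a factor of a proper composite.
\end{lem}
\begin{proof}
We claim that, if $W$ is a molecule of dimension $>k$, then some $k$-dimensional element of $\bd k-W$ is an input face of an element of $W$.
This is clear for an atom of dimension $k+1$, and for a larger atom it follows by induction from its input boundary.
For a proper pasting $W_1\cp jW_2$, apply the claim to $W_1$ if $j\geq k$, and to a factor of dimension $>k$ if $j<k$.

If $\id_U*_kw$ were proper, the claim for the domain of $w$ would give a $k$-dimensional element of $\bd k+U$ that is an input face in $U$, which is impossible.
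The other side is dual.
\end{proof}

\begin{dfn}[The molecule $\Pi$]
Take three vertices $0,1,2$, and ten edges
\[
e,f\colon0\to2,\qquad i_0,i_0',i_1,i_1'\colon0\to1,\qquad j_0,j_0',j_1,j_1'\colon1\to2.
\]
Add twelve $2$-dimensional elements
\[
\begin{array}{lll}
b\colon e\Rightarrow i_0j_0, & b'\colon e\Rightarrow i_0j_0', & b''\colon e\Rightarrow i_0'j_0',\\
l\colon i_0\Rightarrow i_1, & l'\colon i_0\Rightarrow i_1', & l''\colon i_0'\Rightarrow i_1',\\
r\colon j_0\Rightarrow j_1, & r'\colon j_0'\Rightarrow j_1, & r''\colon j_0'\Rightarrow j_1',\\
t\colon i_1j_1\Rightarrow f, & t'\colon i_1'j_1\Rightarrow f, & t''\colon i_1'j_1'\Rightarrow f.
\end{array}
\]
We denote a $2$-dimensional molecule by the list of its $2$-dimensional elements.
Add four $3$-dimensional elements, each between parallel round molecules:
\[
\begin{array}{ll}
\lambda\colon(l,t)\Rightarrow(l',t'), & \rho\colon(b,r)\Rightarrow(b',r'),\\
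\tau\colon(r',t')\Rightarrow(r'',t''), & \beta\colon(b',l')\Rightarrow(b'',l'').
\end{array}
\]
The result is a molecule.
It is obtained by pasting these four atoms, suitably whiskered, along $2$-boundaries in either of the orders
\begin{gather*}
(b,l,r,t)\xrightarrow{\rho}(b',l,r',t)\xrightarrow{\lambda}(b',l',r',t')\xrightarrow{\tau}(b',l',r'',t'')\xrightarrow{\beta}(b'',l'',r'',t''),\\
(b,l,r,t)\xrightarrow{\lambda}(b,l',r,t')\xrightarrow{\rho}(b',l',r',t')\xrightarrow{\beta}(b'',l'',r',t')\xrightarrow{\tau}(b'',l'',r'',t'').
\end{gather*}
We abbreviate these pastings as $\rho;\lambda;\tau;\beta$ and $\lambda;\rho;\beta;\tau$.
They exhibit two submolecules
\begin{align*}
X&\coloneqq\cl\{\lambda,\tau\}\colon(l,r',t)\Rightarrow(l',r'',t''),\\
Y&\coloneqq\cl\{\rho,\beta\}\colon(b,l',r)\Rightarrow(b'',l'',r').
\end{align*}
Both are round: the two $2$-boundaries of $X$ meet in the paths $i_0j_0'$ and $f$, and those of $Y$ meet in $e$ and $i_1'j_1$.
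Let $\bar X$ be a copy of $X$ with the same boundary and new interior elements $\bar\lambda,\bar t',\bar\tau$.
Let $\bar Y$ be a copy of $Y$ with the same boundary and new interior elements $\bar\rho,\bar b',\bar\beta$.
Finally, add $4$-dimensional elements $x\colon X\Rightarrow\bar X$ and $y\colon Y\Rightarrow\bar Y$.
This gives a molecule
\begin{equation}\label{eq:layerings}
\Pi=(\rho;x;\beta)\cp3(\bar\lambda;y;\bar\tau)=(\lambda;y;\tau)\cp3(\bar\rho;x;\bar\beta).
\end{equation}
We put $M\coloneqq\Mol\Pi$.
The category $F(\Pi)$ is the polygraph obtained from $\sigma_3M$ by adding the generators $x$ and $y$.
We write $c_0,c_1$ for the two expressions in \eqref{eq:layerings}, which are parallel $4$-cells of $F(\Pi)$.
\end{dfn}

\begin{lem}\label{lem:split}
Every proper decomposition of $\id_\Pi$ has the form $W\cp3W'$, with one of $x,y$ in each factor.
\end{lem}
\begin{proof}
Let $\Pi=W\cp kW'$ be proper, so that $k\le3$ and $W\cap W'=\bd k+W$.
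Since $\Pi=\cl\{x,y\}$ and neither factor contains the other, each factor contains exactly one of $x,y$.
Both $l'$ and $r'$ lie in $\cl\{x\}\cap\cl\{y\}$, so they lie in $\bd k+W$, and $k\geq2$.
Suppose that $k=2$.
If $x\in W$, then $r'$ is an input face of $\tau\in W$.
If $y\in W$, then $l'$ is an input face of $\beta\in W$.
Either case contradicts $l',r'\in\bd2+W$.
\end{proof}

\begin{lem}\label{lem:phi}
There is a functor $\varphi\colon M\to O^4$ that sends $\id_\Pi$ to the top cell.
\end{lem}
\begin{proof}
Write $0^\pm,\dots,3^\pm,4$ for the cells of $O^4$.
As $O^4$ is stricter, it suffices to assign cells to the elements of $\Pi$ compatibly with boundaries.
Send
\begin{gather*}
0\mapsto0^-,\quad e\mapsto1^-,\quad b\mapsto2^-,\quad\rho\mapsto3^-,\quad y\mapsto4,\quad\bar\rho\mapsto3^+,\\
b',\bar b',b'',\beta,\bar\beta\mapsto2^+.
\end{gather*}
Send each remaining element to $1^+$ if its closure contains the vertex $0$, and to $0^+$ otherwise.
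A composite in $O^4$ is equal to its factor of largest dimension, so the boundary conditions can be read off the lists above.
As $y$ is an iterated factor of $\id_\Pi$, the latter goes to $4$.
\end{proof}

We now graft on the single cell $\id_\Pi$ of $M$, using the terminal groupoid for any other cell of the same rank.
Let $\gamma$ send a proper decomposition to $0$ if $x$ lies in the first factor, and to $1$ otherwise.
This is well defined on $D_{\id_\Pi}$.
Indeed, by Lemma \ref{lem:split}, there is no decomposition into three $4$-dimensional factors, and there are no proper decompositions along two different boundaries.
We obtain
\[
M[\Z]\subseteq M[\E\Z]\xrightarrow{\ \sim\ }M.
\]
Since $\id_\Pi$ does not factor through an atom of $\Pi$, the categories $\Mol{\Pi_z}$ lift compatibly to $M[\Z]$.
The resulting functor $F(\Pi)\to M[\Z]$ sends $c_i$ to the cell $\id_\Pi$ with label $i$.
In particular, $c_0\neq c_1$.

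Define
\[
\psi\colon M[\E\Z]\to\Sigma^4\B\Z
\]
to agree with $\varphi$ on $4$-cells, and to send the $5$-cell $a\to a'$ to $a'-a$.
By Lemma \ref{lem:maximal}, the only proper composites involving a $5$-dimensional cell are those of the groupoid $\E\Z$, so $\psi$ is a functor.
Its restriction to $M[\Z]$ factors through $O^4$.

\begin{prop}\label{prop:retract}
Let $k\geq4$.
In $\Cat_k$, the functor $O^k\to\Sigma^kS^1$ is a retract of a pushout of the spine of the molecule $\mathsf S^{k-4}\Pi$.
\end{prop}
\begin{proof}
Suppose first that $k=4$.
Since $\sigma_3$ preserves colimits, the pasting theorem gives, for every finite regular directed complex $P$,
\begin{equation}\label{eq:skeleton}
\sigma_3\Sp P\simeq\colim_{z\in P}\Sp\,(P_z)_{\le3}\simeq\Sp P_{\le3}\simeq\sigma_3\Mol P.
\end{equation}
Thus $\Sp\Pi$ has a discrete $3$-skeleton, and the components of its spaces of cells form a strict $4$-category.
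We evaluate the two expressions \eqref{eq:layerings} there and choose representatives.
This gives a functor $\Sigma^4\{0,1\}\to\Sp\Pi$ whose composite to $M[\Z]$ picks out $\id_\Pi$ with labels $0$ and $1$.
We obtain a commutative diagram of flagged categories
\[
\begin{tikzcd}
\Sigma^4\{0,1\}\ar[r]\ar[d] & \Sp\Pi\ar[r] & M[\Z]\ar[r]\ar[d] & O^4\ar[d]\\
\Sigma^4\E\{0,1\}\ar[rr] && M[\E\Z]\ar[r,"\psi"'] & \Sigma^4\B\Z,
\end{tikzcd}
\]
where $\E\{0,1\}$ is the full subgroupoid of $\E\Z$ on $0$ and $1$.

Now pass to completions.
The functor $\Sp\Pi\to M[\E\Z]$ becomes the spine of $\Pi$.
By Lemma \ref{lem:phi}, the outer rectangle becomes the fourfold suspension of the pushout $S^1\simeq*\amalg_{S^0}*$, and is therefore a pushout.
Hence the identity of $\Sigma^4S^1$ factors under $O^4$ as
\[
\Sigma^4S^1\to O^4\amalg_{\Sp\Pi}M\to\Sigma^4S^1,
\]
as required.

For a molecule $U$, the poset $\mathsf SU$ consists of two points below a copy of $U$.
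So $\Sp(\mathsf SU)$ is the colimit of the $\Sigma\Mol{U_z}$ in bipointed categories, which is $\Sigma\Sp U$.
Thus $\spi_{\mathsf SU}\simeq\Sigma\,\spi_U$, and the case $k>4$ follows by suspending the diagram.
\end{proof}

\begin{cor}\label{cor:fibre}
Let $\mathcal C$ be a full subcategory of $\Cat_n$ that is closed under limits and contains $M$ and the space $K(\Z,5)$.
Then the higher exchange law $(F(\Pi),c_0,c_1)$ fails in some object of $\mathcal C$.
\end{cor}
\begin{proof}
Composing $\psi$ with $\Sigma^4\B\Z\to\B^5\Z$ and completing gives a functor $M\to K(\Z,5)$.
Its fibre $C$ lies in $\mathcal C$.
The functor is constant on $M[\Z]$, so we get $F(\Pi)\to M[\Z]\to C$.
Among the $4$-cells of $C$ with the boundary of $c_0$, those over $\id_\Pi$ form the fibre of $\E\Z\to\B\Z$, which is the discrete space $\Z$.
The cells $c_0$ and $c_1$ go to $0$ and $1$.
\end{proof}

\subsection{The local objects}

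Let $\T\subseteq\Cat_n^{\mathsf f}$ be the full subcategory on those $C$ such that $C_k(\partial)$ is discrete for all $4\le k\le n$ and all $\partial$.
A space is discrete if and only if it is local for $*\to S^1$.
So $\T$ is the localisation at the functors $O^k\to\Sigma^kS^1$ with $4\le k\le n$.
Write $L$ for the reflection.

\begin{lem}\label{lem:T}
Suppose that the colimit in $\Cat_n^{\mathsf f}$ of a diagram of strict $n$-categories has a discrete $3$-skeleton.
Then the strict colimit of the diagram is its colimit in $\T$.
In particular, for a finite regular directed complex $P$ of dimension $\le n$, we have $L\spi_P\simeq s_P$, and this is an epimorphism in $\T$.
\end{lem}
\begin{proof}
The functor $\sigma_3$ preserves colimits and inverts the functors $O^k\to\Sigma^kS^1$, so it inverts the unit of $L$.
The colimit in $\T$ therefore has a discrete $3$-skeleton, and an object of $\T$ with this property is strict.
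All strict $n$-categories lie in $\T$, so this object is also the strict colimit.

By \eqref{eq:skeleton}, this applies to $\Sp P$, and it shows that $\sigma_3s_P$ is an isomorphism.
It then applies to the pushout of $s_P$ along itself, which is $\Mol P$ because $s_P$ is an epimorphism of strict categories.
\end{proof}

\begin{thm}\label{thm:local}
For $C\in\Cat_n$, the following are equivalent:
\begin{enumerate}
\item $C$ is local for $\spi_U$, for all molecules $U$ of dimension $\le n$;
\item $C\in\T$, and for all such $U$, every functor $\Sp U\to C$ extends along $\spi_U$.
\end{enumerate}
\end{thm}
\begin{proof}
If (1) holds, the extensions exist, and $C\in\T$ by Proposition \ref{prop:retract}.
Conversely, if $C\in\T$, then Lemma \ref{lem:T} shows that
\[
\Map(\Mol U,C)\to\Map(\Sp U,C)
\]
is a monomorphism of spaces.
Under (2) it is also surjective on components, hence an equivalence.
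\end{proof}

\begin{prop}\label{prop:types}
An $\infty$-groupoid satisfies the conditions of Theorem \ref{thm:local} if and only if it is a homotopy $4$-type.
\end{prop}
\begin{proof}
A space $K$ lies in $\T$ if and only if all its fourfold loop spaces are discrete, that is, if and only if it is a $4$-type.
Suppose that it is.
Call \emph{$K$-equivalence} a functor inverted by $\Map(-,K)$.
We prove by induction on finite $d\le n$ that the following are $K$-equivalences:
\begin{enumerate}[(i)]
\item $\Mol U\to O^0$, for all molecules $U$ of dimension $\le d$;
\item $\spi_P$, for all finite regular directed complexes $P$ of dimension $\le d$.
\end{enumerate}
Both are trivial for $d=0$.

Let $U$ be an atom of dimension $d>0$.
By Lemma \ref{lem:maximal}, $\id_U$ is the only cell of $\Mol U$ outside $\Mol{\partial U}$, and it is neither a proper composite nor a factor of one.
So $\Mol U$ is the strict pushout of $\partial O^d\to O^d$ along $\partial O^d\to\Mol{\partial U}$.
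It is also a pushout in $\T$, by the pasting theorem if $d\le3$ and by Lemma \ref{lem:T} if $d\geq4$.
For $k<d$, the subsets $\bd k\pm U$ meet in $\bd{k-1}{}U$.
By the inductive hypothesis (ii), $\Mol{\bd k{}U}$ is the corresponding pushout up to $K$-equivalence.
By the inductive hypothesis (i) and induction on $k$, each $\partial O^{k+1}\to\Mol{\bd k{}U}$ is then a $K$-equivalence.
Hence so is $O^d\to\Mol U$, which proves (i) for atoms.

Next let $U$ be any molecule of dimension $d$.
Its poset is contractible, so the case of atoms shows that the constant functors give an equivalence $K\simeq\Map(\Sp U,K)$.
Constant functors extend to $\Mol U$, so the monomorphism $\Map(\Mol U,K)\to\Map(\Sp U,K)$ is an equivalence.
This proves (i), and (ii) for molecules.

Finally, for general $P$, the functor $s_P$ is the stricter reflection of the $d$-category $F(P)$.
By the small object argument, it is a transfinite composite of strict pushouts of the epimorphisms $s_U$ with $\dim U\le d$.
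These do not change $3$-skeleta, so Lemma \ref{lem:T} shows that the pushouts and the composite are also colimits in $\T$.
Thus $s_P$ is a $K$-equivalence, and so is $\spi_P$.
\end{proof}

\begin{cor}\label{cor:conjecture}
For $4\le n\le\omega$, the localisation of $\Cat_n$ at the spines of molecules of dimension $\le n$ has $4$-truncated mapping spaces.
It is not equivalent to the $\infty$-category of diagrammatic $(\infty,n)$-categories.
\end{cor}
\begin{proof}
Let $C$ be local.
By completeness, each path space of $C_k(\partial)$ is a union of components of some $C_{k+1}(\partial')$.
So $C_k(\partial)$ is $(4-k)$-truncated for $k\le4$, and it is discrete for $k\geq4$.
It follows that all the spaces $\Map(O^k,C)$ are $4$-truncated.
As the globes generate $\Cat_n$ under colimits, every mapping space into $C$ is $4$-truncated.

On the other hand, the $(\infty,0)$-model structure on diagrammatic sets is a left Bousfield localisation of the $(\infty,n)$-model structure, and it is Quillen equivalent to the Kan--Quillen model structure \cite{CH24a,CH24b}.
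So the diagrammatic model contains all spaces as a full subcategory, and every space occurs in it as a mapping space.
\end{proof}

\begin{rmk}
For $n=\omega$ we have used complete Segal presheaves on $\Theta$.
The conclusion of Corollary \ref{cor:conjecture} passes to any further localisation, such as one that imposes coinductive completeness.
\end{rmk}

\subsection{The folk model structures}

\begin{thm}\label{thm:folk}
For $0\le n\le\omega$, the inclusion of stricter $n$-categories into strict $n$-categories induces a fully faithful functor between the $\infty$-categories of their folk model structures if and only if $n\le4$.
\end{thm}
\begin{proof}
For $n\le3$, the two categories coincide.
Let $C$ be a stricter $4$-category, and let $p\colon C'\to C$ be an acyclic fibration from a cofibrant strict $4$-category.
Then $p$ is injective on parallel $4$-cells, so $C'$ embeds in $C\times\cosk(\sigma_3C')$.
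By Lemma \ref{lem:closure}, $C'$ is stricter.
The derived counit at $C$ is therefore $p$ itself, which is a weak equivalence.

Now let $n\geq5$, and suppose that the derived inclusion is fully faithful.
Being a right adjoint, it has an essential image closed under homotopy limits.
By Lemma \ref{lem:saturated}(1) and Theorem \ref{thm:magnus}, this image contains the $4$-polygraph $F(\Pi)$.
As $F(\Pi)$ is cofibrant, there is a weak equivalence from it to a stricter $n$-category.
This functor factors through $M$, so it identifies $c_0$ and $c_1$.
These two cells are then equivalent in $F(\Pi)$, hence equal, because $F(\Pi)$ is gaunt.
But their images in $M[\Z]$ are distinct, a contradiction.
\end{proof}

\begin{thebibliography}{LMW10}\small

\bibitem[AF18]{AF18}
D.~Ayala and J.~Francis.
Flagged higher categories.
In \emph{Topology and Quantum Theory in Interaction}, Contemp. Math. 718, 2018.

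\bibitem[BW85]{BW85}
H.-J.~Baues and G.~Wirsching.
Cohomology of small categories.
\emph{J. Pure Appl. Algebra} 38, 1985.

\bibitem[BK72]{BK72}
A.~K.~Bousfield and D.~M.~Kan.
\emph{Homotopy Limits, Completions and Localizations}.
Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Cam23]{Cam23}
T.~Campion.
An $(\infty,n)$-categorical pasting theorem.
arXiv:2311.00200, 2023.

\bibitem[Cha25]{Cha25}
C.~Chanavat.
Homotopy theory of stricter $n$-categories.
arXiv:2509.26563, 2025.

\bibitem[Cha26]{Cha26}
C.~Chanavat.
A strengthened $(\infty,n)$-categorical pasting theorem.
arXiv:2603.22242, 2026.

\bibitem[CH24a]{CH24a}
C.~Chanavat and A.~Hadzihasanovic.
Diagrammatic sets as a model of homotopy types.
arXiv:2407.06285, 2024.

\bibitem[CH24b]{CH24b}
C.~Chanavat and A.~Hadzihasanovic.
Model structures for diagrammatic $(\infty,n)$-categories.
arXiv:2410.19053, 2024.

\bibitem[FHM25]{FHM25}
S.~Fujii, K.~Hoshino and Y.~Maehara.
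$\omega$-equifibrations between strict and weak $\omega$-categories.
Preprint, 2025.

\bibitem[GH15]{GH15}
D.~Gepner and R.~Haugseng.
Enriched $\infty$-categories via non-symmetric $\infty$-operads.
\emph{Adv. Math.} 279, 2015.

\bibitem[Had24]{Had24}
A.~Hadzihasanovic.
\emph{Combinatorics of Higher-Categorical Diagrams}.
arXiv:2404.07273, 2024.

\bibitem[HK23]{HK23}
A.~Hadzihasanovic and D.~Kessler.
Higher-dimensional subdiagram matching.
In \emph{Proceedings of LICS}, 2023.

\bibitem[LMW10]{LMW10}
Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz.
A folk model structure on omega-cat.
\emph{Adv. Math.} 224, 2010.

\bibitem[Mag35]{Mag35}
W.~Magnus.
Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring.
\emph{Math. Ann.} 111, 1935.

\bibitem[Pow91]{Pow91}
A.~J.~Power.
An $n$-categorical pasting theorem.
In \emph{Category Theory (Como, 1990)}, Lecture Notes in Math. 1488, 1991.

\bibitem[Rez10]{Rez10}
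C.~Rezk.
A Cartesian presentation of weak $n$-categories.
\emph{Geom. Topol.} 14, 2010.

\bibitem[Ste04]{Ste04}
R.~Steiner.
Omega-categories and chain complexes.
\emph{Homology Homotopy Appl.} 6, 2004.

\end{thebibliography}

\end{document}
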